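# The Finite Kibble–Zurek Window of Shaken Bosonic Condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lattice shaking is a standard route to engineered bands for cold atoms. When a shaken condensate is ramped into a double-well band, experiments and direct simulations both find Kibble–Zurek scaling. Here we determine analytically where that scaling holds. We start from the undamped continuum Gross–Pitaevskii equation, with all bands and the full micromotion, and assume three properties of the single-particle Floquet state. We prove that at weak coupling transverse sidebands enter at the same order as the critical modes. For weak noise we obtain the onset time and domain size in closed form, and find that scaling is confined to a window of ramp rates. At the fast end the domain size passes through a minimum. At the slow end the sidebands deplete the condensate before domains form. If micromotion modulates the interaction energy by a small fraction $m$, the domain size varies across the window by a factor $0.753/\sqrt m$, independent of interaction strength and noise. A sharp inequality shows that reshaping a shallow monotone ramp cannot remove this limit.

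## I. Introduction

Shaking an optical lattice just above its lowest band gap changes the ground band from a single well to a double well with minima at $\pm q^*$ [1]. A Bose condensate ramped through this change breaks into domains of opposite momentum. The delay and the domain size follow Kibble–Zurek (KZ) laws [2], $t\propto\dot s^{-a}$ and $d\propto\dot s^{-b}$, where $s$ is the shaking amplitude. The measured exponents are $a=0.50(2)$ and $b=0.26(2)$ [3].

Anderson *et al.* [4] reproduced the measured domain statistics by simulating the shaken Gross–Pitaevskii equation (GPE) directly. They also saw that both weak and strong interactions can destabilize the domains. Their results leave open the range of ramp rates and interaction strengths for which the shaken equation obeys KZ scaling. In particular, they do not decide whether the scaling survives as $\dot s\to0$.

We answer these questions for an isolated homogeneous gas at weak coupling and weak noise. We derive the critical dynamics from the shaken GPE with an error bound, and replace fitted power laws by a closed formula for all ramp rates. We then prove that sufficiently slow ramps are pre-empted by a resonance that a static band description omits. The condensate is assumed to start at the critical amplitude, as in one of the two protocols of Ref. [3].

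Several ingredients have precedents. The exponents $1/2$ and $1/4$ follow from power counting in an effective band model [3], and the same transition has been studied with spin–orbit coupling [5]. Domain formation by amplification of unstable Bogoliubov modes is established for spinor gases [6] and for this system [7]. Anglin solved the linear sweep through a dynamical instability [8], and logarithmic corrections to KZ scaling are known [9]. Scattering into transverse modes of a shaken lattice was treated with the golden rule by Choudhury and Mueller [10]. Parametric instabilities have been calculated [11] and observed [12], and modulated interactions are known to emit jets of atom pairs [13]. In other systems, KZ scaling is cut off by noise for slow ramps [14] and by finite quench depth for fast ones [15].

Our proofs adapt standard methods for envelope approximations [16] and nonlinear instability [17]. To our knowledge, the controlled competition between the two instabilities, the two edges of the window, and the bound on ramp shapes are new.

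## II. Results and Discussion

We set $\hbar$, the lattice recoil energy $E_L$ and the recoil momentum to one. The two-dimensional condensate obeys

$$
i\partial_t\psi=\left[-\nabla^2+V+g_0|\psi|^2\right]\psi,\qquad V=U_0\sin^2\!\left(x-\tfrac12s(t)\sin\omega t\right). \tag{1}
$$

This is the model of Ref. [4] without phenomenological damping. Let $\mathcal K(k,s)=-i\partial_t+(k-i\partial_x)^2+V$ act on smooth functions with period $\pi$ in $x$ and $2\pi/\omega$ in $t$. We make three assumptions about the single-particle problem at the critical amplitude $s_c$.

**(H1)** The operator $\mathcal K(0,s_c)$ has a simple eigenvalue $\varepsilon_c$ with eigenfunction $u(x,t)$. The equation $[\mathcal K(0,s_c)-\varepsilon_c]f=F$ has a smooth solution for every smooth $F$ orthogonal to $u$. We normalize $|u|^2$ to unit mean.

Perturbation theory then defines a formal power series $\varepsilon(k,s)$. It is even in $k$ because of the symmetry $x\to-x$, $t\to t+\pi/\omega$.

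**(H2)** The band turns into a double well:
$$\varepsilon(k,s)-\varepsilon(0,s)=-\kappa(s-s_c)k^2+\beta k^4+\cdots,\qquad \kappa,\beta>0.$$

**(H3)** The interaction integral is not constant over a shaking cycle. By the same symmetry it has only even harmonics,

$$
I(t)=\frac1\pi\int_0^\pi|u|^4dx=\bar I\sum_n m_ne^{-2in\omega t},\qquad m_0=1 .
$$

We write $m=\max_{n\ge1}|m_n|>0$, attained at $n=n_*$. The mean-field energy is $g=g_0\bar I$.

The Methods give a spectral criterion for (H1). They also show how (H2) and (H3) arise together in the two-band approximation.

*Critical dynamics with micromotion.—* The natural length is $\ell=(\beta/g)^{1/4}$. We use the variables

$$
X=\frac x\ell,\quad Y=py,\quad T=gt,\quad \alpha=\frac{\kappa(s-s_c)}{\sqrt{\beta g}},\qquad p^2=n_*\omega-g. \tag{2}
$$

Then $(q^*\ell)^2=\alpha/2$, and the barrier between the wells is $g\alpha^2/4$. Two atoms with transverse momenta $\pm p$ can absorb $2n_*$ shaking quanta. We consider fields of period $L$ in $X$ and $2\pi$ in $Y$. The GPE preserves this class, which contains both the domain-forming modes and the resonant pairs. Let $\mathcal P_t=\exp(in_*\omega t\,\partial_Y^2)$, and let $\langle\cdot\rangle$ denote an average over one shaking cycle.

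**Theorem 1.** *Let $\alpha(T)$ be smooth, and let $\Psi(X,Y,T)$ be a smooth solution on $[0,T_f]$ of*

$$
i\partial_T\Psi=(\partial_X^4+\alpha\partial_X^2+\partial_Y^2)\Psi+\Big\langle \frac{I(t)}{\bar I}\,\mathcal P_t^{-1}\big(|\mathcal P_t\Psi|^2\mathcal P_t\Psi\big)\Big\rangle. \tag{3}
$$

*Let $g\to0$ through values for which $L\ell$ is a multiple of $\pi$. Then Eq. (1) has solutions satisfying $|\psi-e^{-i\Theta(t)}u\,\mathcal P_t\Psi|\le C/\ell$ at all positions and all times $0\le t\le T_f/g$. Here $\Theta$ is real and $C$ is independent of $g$.*

Put $\Psi=e^{-iT}(1+w)$ with $w=\sum w_{K,j}e^{iKX+ijY}$. Linearizing Eq. (3) gives

$$
i\dot w_{K,j}=(K^4-\alpha K^2+1-j^2)\,w_{K,j}+m_{n_*j^2}\,w^*_{-K,-j}. \tag{4}
$$

The modes with $j=0$ form domains. They have the usual Bogoliubov growth rate [7],

$$
\Gamma=\sqrt{[E(2-E)]_+},\qquad E=\alpha z-z^2,\qquad z=K^2 .
$$

We call the modes with $j\ne0$ sidebands. None grows faster than $m$, and the pair $K=0$, $j=\pm1$ grows at exactly that rate for every $\alpha$. The ramp does not detune this pair, because it occupies the same longitudinal Floquet state as the condensate. A static band model replaces $I(t)$ by $\bar I$ and so sets $m=0$. Equation (4) shows that the discarded term survives the limit $g\to0$.

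*Domain size at all ramp rates.—* Take noise of amplitude $e^{-N}$ and a linear ramp,

$$
\alpha=\frac{\rho T}{N},\qquad \rho=\frac{N\kappa\dot s}{\beta^{1/2}g^{3/2}}. \tag{5}
$$

Ramp rate, interaction strength and noise thus enter through one parameter $\rho$. A domain mode is amplified by $e^S$, up to powers of $T$, where $S(z,T)=\int_0^T\Gamma\,dT'$. It emerges from the noise when $S=N$.

The first mode to emerge, and the value of $\alpha$ at which it does so, are given by

$$
z^2=1-\frac{\cos\varphi}{2}-\frac{\varphi}{2\sin\varphi},\qquad
\alpha=z+\frac{1-\cos\varphi}{z},\qquad
\rho=\frac{\varphi-\sin\varphi\cos\varphi}{2z}. \tag{6}
$$

As $\varphi$ increases from $0$ to the zero $\varphi_0\approx2.139$ of $z$, the rate $\rho$ increases from $0$ to $\infty$. The onset time is $t_{\rm on}=N\alpha/(\rho g)$. The current changes sign with spacing $d=\pi\ell/\sqrt z$.

For $\rho\ll1$ we have $z=\alpha/4$ and $\alpha^2=8\rho/\sqrt6$. This gives the KZ laws together with their prefactors:

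$$
t_{\rm on}=1.807\left(\frac\beta g\right)^{1/4}\left(\frac{N}{\kappa\dot s}\right)^{1/2},\qquad
d=4.674\,\frac{(\beta^3g)^{1/8}}{(N\kappa\dot s)^{1/4}}. \tag{7}
$$

At any rate, the local delay exponent at fixed $N$ obeys the identity

$$
-\frac{d\ln t_{\rm on}}{d\ln\dot s}=\frac{2z}{\alpha}=\left(\frac{\pi}{q^*d}\right)^2, \tag{8}
$$

with $q^*$ evaluated at onset. A single measurement of $d$ and $q^*$ therefore predicts the local exponent.

The function $z$ has its maximum at $\varphi=\pi/2$, where $\rho=1.695$. Hence no linear ramp selects a spacing below

$$
d_{\min}=\pi\,(1-\pi/4)^{-1/4}\,(\beta/g)^{1/4}. \tag{9}
$$

Faster ramps give longer wavelengths, with $d\propto\dot s^{1/2}$ asymptotically. The instability also changes character at this point. In the growing eigenvector, the ratio of amplitude modulation to phase modulation is $\tan(\varphi/2)$. For $\varphi>\pi/2$ the emerging pattern is mainly a density wave.

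*Competition with the sidebands.—* The sidebands emerge at $T=N/m$. The domain mode emerges earlier only if $\rho/\alpha>m$, which for small $m$ means $\rho>8m^2/\sqrt6$. The KZ branch is therefore confined to

$$
3.27\,m^2<\rho<1.695,\qquad
d<d_{\max}=\pi\left(\frac{3\beta}{2g}\right)^{1/4}m^{-1/2},\qquad
\frac{d_{\max}}{d_{\min}}=\frac{0.753}{\sqrt m}, \tag{10}
$$

to leading order in $m$.

This comparison uses linear theory, but each growing mode also seeds others through the nonlinearity. The next theorem controls that effect.

Let $w(0)=e^{-N}\xi$. The Fourier coefficients of $\xi$ are independent complex Gaussians whose variances are nonzero and decay faster than any power. Define $\|w\|=\sum|w_{K,j}|$. Let $T_\delta$ be the first time at which the solution $w_{\rm lin}$ of Eq. (4) has norm $\delta$.

**Theorem 2.** *Let $m\le1/2$, fix $\rho$ in one of the two ranges below, and take $L$ large. For almost every $\xi$ there is a constant $C$ with the following property. For all sufficiently small $\delta$ and all sufficiently large integers $N$, the solution of Eq. (3) exists up to $T_\delta$ and satisfies $\|w-w_{\rm lin}\|\le C\delta^2$ on $[0,T_\delta]$.*

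*(a) If $\rho<2\sqrt2\,m^2$, then $T_\delta/N\to1/m$. The $j=0$ part of $w(T_\delta)$ has norm at most $C\delta^2$.*

*(b) If $\rho\ge5m^2$, then $w(T_\delta)$ consists of $j=0$ modes, up to an error $C\delta^2$. As $N\to\infty$ and then $L\to\infty$, their squared wavenumber and $\alpha(T_\delta)$ converge to the values in Eq. (6). For sufficiently small $m$, the constant $5$ may be replaced by $3.35$.*

In case (a), a fraction of the atoms that does not vanish with the noise has left the condensate transversely before any domain pattern appears. For small $m$ the change from (a) to (b) occurs between $\rho=2.83\,m^2$ and $\rho=3.35\,m^2$. This locates $d_{\max}$ to within $4\%$ in the nonlinear problem. Theorem 1 transfers both cases to the shaken GPE.

The power laws (7) thus describe the intermediate range $m^2\ll\rho\ll1$, and fail as $\dot s\to0$. At fixed ramp rate, Eq. (10) becomes a window in interaction strength, $g_-<g<g_+$, with

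$$
g_\pm\propto(N\dot s)^{2/3},\qquad g_+/g_-=0.65\,m^{-4/3}.
$$

Below $g_-$ a density wave forms first, and above $g_+$ the sidebands do.

*Other ramp shapes.—* One might hope to make larger domains by changing the time dependence of the ramp. The following inequality limits what can be gained as long as the barrier stays below $g$.

**Theorem 3.** *Let $\alpha(T)$ be any smooth nondecreasing ramp on $[0,T_f]$ with $\alpha\le\alpha_m\le2$. If $z_0>0$ maximizes $S(z,T_f)$, then*

$$
\frac{S(z_0,T_f)}{T_f}\le\frac{\pi}{\sqrt2}\left(1+\frac{3\alpha_m^2}{16\sqrt2}\right)z_0. \tag{11}
$$

*The constant $\pi/\sqrt2$ cannot be lowered.*

For the most amplified domain mode to outgrow the sidebands, the left side must be at least $m$. Its spacing then obeys

$$
d\le\left[\frac{\pi}{\sqrt3}\left(1+\frac{3\alpha_m^2}{16\sqrt2}\right)\right]^{1/2}d_{\max}.
$$

For very shallow ramps, the best shape improves on the linear ramp by $35\%$. No ramp covered by the theorem exceeds $1.67\,d_{\max}$.

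*Relation to simulation and experiment.—* The exponents in Eq. (7) agree with those measured in Ref. [3]. As an illustration, the two-band estimate in the Methods gives $m\approx0.02$ for a ratio of band curvatures of $0.05$. The window then spans about three decades in ramp rate, but only a factor of about five in domain size.

The simulations of Ref. [4] could not have shown the slow edge. Their transverse grid spacing was one lattice constant, which supports transverse energies up to $E_L$. The sidebands need approximately $\hbar\omega=6.04E_L$ or more. A finer transverse grid with the damping removed would test our prediction.

Our results have the following limits.

- They concern mean-field dynamics, with $g\to0$ taken before $N\to\infty$. We have not checked (H1)–(H3) numerically for the experimental lattice.
- They describe the onset of the pattern. Its saturation and the later band crossings seen in Ref. [4] are not treated.
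- Theorems 1 and 2 use noise with the transverse period in Eq. (2). General noise also seeds other resonances [10,11], which may narrow the window further.
- In a small open cloud the pairs can escape before they are amplified [13]. The slow edge applies to periodic or sufficiently wide systems.

## III. Conclusions

We have derived the critical dynamics of a weakly interacting shaken condensate from the GPE, without truncating the band structure or averaging away the micromotion. The onset time and domain size follow the closed form (6), which contains the observed KZ laws as a limit.

Interactions bound this scaling on both sides. They fix a smallest domain size. Through micromotion, they also open a pair resonance whose growth rate does not decrease when the ramp is slowed. The ratio of the two limiting sizes depends only on a single-particle quantity, the modulation depth $m$. Widening the window therefore requires reducing $m$ or suppressing the transverse resonance.

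## IV. Methods

*The Floquet hypotheses.—* Suppose that $\omega$ is rational in recoil units, as is the value $6.04$. Let $\mathcal U$ be the one-period propagator at $k=0$ and $s=s_c$. Let $\mathcal U_0$ be the corresponding propagator of $H_0=-\partial_x^2+U_0/2$. Its spectrum, $\{e^{-2\pi i(4l^2+U_0/2)/\omega}:l\in\mathbb Z\}$, is a finite set. We claim that (H1) holds whenever $\lambda=e^{-2\pi i\varepsilon_c/\omega}$ is a simple eigenvalue of $\mathcal U$ outside this set.

The potential $\tilde V=V-U_0/2$ couples the plane wave $e^{2ilx}$ only to its two neighbors. The energy differences $4(1\pm2l)$ never vanish. Hence $\tilde V=[H_0,B]$ for an operator $B(t)$ that gains one Sobolev derivative.

Integrating by parts in Duhamel's formula expresses $\mathcal U-\mathcal U_0$ through $B$, $\dot B$ and $B\tilde V$. This difference therefore gains one derivative and is compact. It follows that $\lambda$ is isolated and that $(\mathcal U-\lambda)f=h$ is solvable for $h\perp u(\cdot,0)$. The identity

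$$f=(\mathcal U_0-\lambda)^{-1}[h-(\mathcal U-\mathcal U_0)f]$$

shows by iteration that $f$ is smooth whenever $h$ is. Variation of constants reduces the periodic problem in (H1) to this equation, which proves the claim.

For (H2) and (H3), consider the two-band rotating-wave approximation [1,10]. It is used only for illustration and plays no part in the proofs. Let the two bands disperse as $Jk^2$ and $-J'k^2$, with $0<J<J'$. For coupling $\Omega\propto s$ and detuning $\Delta>0$,

$$
\varepsilon=Jk^2+F\big(\Delta+(J+J')k^2\big),\qquad F(\Delta)=\tfrac12\big(\sqrt{\Delta^2+4\Omega^2}-\Delta\big).
$$

Here $F'=-\sin^2\theta$, where $\theta$ is the mixing angle, and $F''>0$. Thus (H2) holds, with the critical point at $\tan^2\theta=J/J'$.

Insert $u=\cos\theta\,u_0+\sin\theta\,e^{-i\omega t}u_1$ into $I(t)$, where $u_0$ is even and $u_1$ is odd. This gives

$$
m=\frac{JJ'I_{01}}{J'^2I_{00}+4JJ'I_{01}+J^2I_{11}}>0,\qquad I_{ij}=\int u_i^2u_j^2\,dx .
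$$

The mixing that creates the double well therefore also enforces (H3). For harmonic wells $I_{01}=I_{00}/2$, and $J/J'=0.05$ gives $m\approx0.023$.

*Proof of Theorem 1.—* Write $\psi=e^{-i\Theta}\mathcal P_t\chi(x,t;X,Y,T)$, with $\dot\Theta=\varepsilon(0,s)$ and $D=-i\partial_X$. All formal series are eventually truncated at high order. Equation (1) becomes

$$
\big[\mathcal K(D/\ell,s)-\varepsilon(0,s)\big]\chi=g\Big[i\partial_T\chi-\partial_Y^2\chi-\bar I^{-1}\mathcal P_t^{-1}\big(|\mathcal P_t\chi|^2\mathcal P_t\chi\big)\Big].
$$

The operator $\mathcal P_t$ has the period of the drive, so we may seek $\chi$ periodic in $x$ and $t$. Let $u(k,s)$ be the formal eigenfunction, and set

$$
\chi=u(D/\ell,s)\sum_{l\ge0}\ell^{-l}\Psi_l+g\sum_{l\ge0}\ell^{-l}R_l,\qquad R_l\perp u .
$$

By (H2), $\varepsilon(D/\ell,s)-\varepsilon(0,s)=g[D^4-\alpha D^2+O(\ell^{-2})]$. At order $g\ell^{-l}$ we obtain

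$$
[\mathcal K(0,s_c)-\varepsilon_c]R_l=u\,[i\partial_T-D^4+\alpha D^2-\partial_Y^2]\Psi_l-\mathcal N_l+F_l .
$$

Here $\mathcal N_0=\bar I^{-1}|u|^2u\,\mathcal P_t^{-1}(|\mathcal P_t\Psi_0|^2\mathcal P_t\Psi_0)$. For $l\ge1$, $\mathcal N_l$ is the linearization of this expression in the direction $\Psi_l$. The term $F_l$ involves only lower orders, and $F_0=0$.

For $l=0$, orthogonality of the right side to $u$ is exactly Eq. (3), so we take $\Psi_0=\Psi$. For $l\ge1$ it is the linearization of Eq. (3) about $\Psi$, with a smooth source. That equation has a smooth solution on $[0,T_f]$. Indeed, in every polynomially weighted $\ell^1$ Fourier space it is a bounded perturbation of a norm-preserving flow. Hypothesis (H1) then supplies $R_l$.

Truncation gives $\psi_{\rm app}=e^{-i\Theta}u\mathcal P_t\Psi+O(1/\ell)$, with bounded derivatives and a residual that is uniformly $O(\ell^{-15})$. Let $\psi$ be the exact solution with the same initial value, and put $r=\psi-\psi_{\rm app}$. The box has area $O(\ell)$, and the time interval has length $O(\ell^4)$. As long as $\|r\|_\infty\le1$, the standard energy estimates give

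$$
\frac d{dt}\|r\|_2\le Cg\|r\|_2+C\ell^{-29/2},\qquad
\frac d{dt}\|\psi\|_{H^n}\le Cg\|\psi\|_{H^n}+C\|\psi\|_{H^{n-1}}\quad(n=1,2).
$$

The case $n=2$ uses $\|\nabla\psi\|_4^2\le C\|\psi\|_\infty\|\nabla^2\psi\|_2$. Since $gt\le T_f$, Gronwall's inequality yields $\|r\|_2\le C\ell^{-21/2}$ and $\|r\|_{H^2}\le C\ell^{17/2}$. Agmon's inequality gives

$$\|r\|_\infty\le C\|r\|_2^{1/2}\|r\|_{H^2}^{1/2}\le C/\ell .$$

For small $g$ the assumption $\|r\|_\infty\le1$ therefore persists to the final time. ∎

*Amplification of a mode.—* For $j\ne0$, Eq. (4) shows that $|w_{K,j}|^2+|w_{-K,-j}|^2$ grows at a rate of at most $2m$. For $j=0$, write $w=v_1-iv_2$ with real fields $v_{1,2}$. Each Fourier mode satisfies

$$
\dot v_1=Ev_2,\qquad\dot v_2=(2-E)v_1. \tag{12}
$$

Let $U(T,T')$ be the propagator of this system.

**Lemma.** *For nondecreasing $\alpha$, every $z\ge0$ and $0<\vartheta\le1$,*

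$$
\|U(T,T')\|\le6\vartheta^{-3}\exp\int_{T'}^T(\Gamma+\vartheta),\qquad
\big|\ln\|U(T,0)\|-S\big|\le C\ln(2+T), \tag{13}
$$

*where $C$ is an absolute constant.*

*Proof.* It suffices to consider real solutions. Define

$$P^2=\frac{|2-E|+\vartheta^2}{|E|+\vartheta^2},\qquad Q=Pv_1^2+v_2^2/P .$$

Then $\dot Q\le[PE+(2-E)/P+|\dot P|/P]\,Q$, where

$$
0<PE+\frac{2-E}{P}=\frac{2(\Gamma^2+\vartheta^2)}{\sqrt{(|E|+\vartheta^2)(|2-E|+\vartheta^2)}}\le2(\Gamma+\vartheta).
$$

The function $P$ lies between $1/P_m$ and $P_m=(1+2/\vartheta^2)^{1/2}$. Because $E$ is monotone in time, the total variation of $\ln P$ is at most $4\ln P_m$. Converting from $Q$ to $|v|^2$ gives the first bound, with prefactor $P_m^3\le6\vartheta^{-3}$. The choice $\vartheta=1/(1+T)$ gives the upper half of the second bound.

The times with $0<E<2$ form one interval. On it,

$$
\frac d{dT}(v_1v_2)=Ev_2^2+(2-E)v_1^2\ge2\Gamma|v_1v_2|. \tag{14}
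$$

Starting from $v_1=v_2$ shows that the propagator across this interval has norm at least $e^S$. On the remaining intervals, of which there are at most two, $\Gamma=0$. There $\|U^{-1}\|=\|U\|\le C(1+T)^3$, since $\det U=1$. This proves the lower half. ∎

We need one further consequence of Eq. (14). Suppose that $E$ stays in a compact subset of $(0,2)$ on $[T_1,T]$. Then every solution obeys

$$
|v(T')|\le|v(T_1)|+Ce^{-\int_{T'}^T\Gamma}\,|v(T)|,\qquad T_1\le T'\le T. \tag{15}
$$

Again it suffices to treat real solutions. While $v_1v_2<0$, both components decrease in modulus. Once $v_1v_2\ge0$, this sign persists and both moduli are nondecreasing, which settles the case $T-T'\le1$. Otherwise Eq. (12) gives $v_1v_2(T'+1)\ge c\,|v(T')|^2$ for some $c>0$, and Eq. (14) carries this bound forward to $T$.

*Derivation of Eqs. (6)–(9).—* For the linear ramp, changing the integration variable to $E$ gives

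$$
\frac SN=\frac{A(E)}{\rho z},\qquad A(E)=\int_0^E\Gamma\,dE' .
$$

For $E=1-\cos\varphi$ we have $\Gamma=\sin\varphi$ and $A=\tfrac12(\varphi-\sin\varphi\cos\varphi)$.

At fixed $\alpha$, the gain vanishes at $z=0$ and $z=\alpha$. It is strictly decreasing in $z$ wherever $E\ge2$. Its stationary points satisfy $z^2=E-A/\Gamma$, which is the first formula in Eq. (6). Equivalently,

$$
r\equiv\frac{z^2}{E}=1-\int_0^1\sqrt{\frac{y(2-Ey)}{2-E}}\,dy .
$$

Thus $r$ decreases strictly from $1/3$ and reaches zero at $\varphi_0$. Consequently $\alpha^2=E(1+r)^2/r$ increases strictly from $0$ to $\infty$. Each $\alpha$ has exactly one stationary point, which is the global maximum. Setting $S=N$ gives $\rho=A/z$.

By stationarity, $d\rho/d\alpha=\sin\varphi$ and $\rho=(\alpha-2z)\sin\varphi$. Hence

$$\frac{d\ln\alpha}{d\ln\rho}=1-\frac{2z}{\alpha}\ge\frac12 .$$

This proves Eq. (8), and shows that $\alpha^2/\rho$ is increasing. Expansion at small $E$ gives Eq. (7). Finally, $d(z^2)/dE=A(1-E)/\Gamma^3$, so $z$ is largest at $E=1$. At that point

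$$z^2=1-\pi/4,\qquad \alpha^2=6.8744,\qquad \rho=1.6954 .$$

*Proof of Theorem 2.—* Define

$$\Gamma_{\max}=\max_z\Gamma\le\min(1,\alpha/\sqrt2),\qquad \Lambda=\max(m,\Gamma_{\max}).$$

Both are nondecreasing in time. By the Lemma and the sideband bound, the propagator of Eq. (4) is bounded in the norm $\|\cdot\|$ by $C_\vartheta\exp\int(\Lambda+\vartheta)$. This norm is submultiplicative and is preserved by $\mathcal P_t$. The nonlinear remainder in Eq. (3) is therefore at most $3\|w\|^2+\|w\|^3$.

Suppose we can find a rate $\lambda(T)\ge\Lambda/2+\vartheta$ such that

$$
\|w_{\rm lin}(T)\|\le C_0W(T),\qquad W(T)=\delta\exp\Big(-\int_T^{T_\delta}\lambda\Big), \tag{16}
$$

with $C_0$ independent of $N$ and $\delta$. As long as $\|w\|\le2C_0W$, Duhamel's formula gives

$$
\|w-w_{\rm lin}\|\le C\int_0^Te^{\int_{T'}^T(\Lambda+\vartheta)}W(T')^2\,dT'\le\frac{C}{\vartheta}W(T)^2 .
$$

For small $\delta$ this closes the estimate up to $T_\delta$. Smoothness persists because the weighted Fourier norms obey linear Gronwall bounds while $\|w\|$ is bounded. It remains to establish Eq. (16) and identify $w_{\rm lin}(T_\delta)$.

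*Case (a).* Choose $\tau_2>1/m$ with $\rho\tau_2<2\sqrt2\,m$. For $T\le N\tau_2$ we have $\Lambda\le2m-2\vartheta$ for some $\vartheta>0$. Also $S\le\rho T^2/(2\sqrt2N)$, which is below $mT$ by a fixed proportion. After decreasing $\vartheta$, Eq. (13) bounds the $j=0$ part of $w_{\rm lin}$ by $Ce^{-N+(m-\vartheta)T}$.

The sideband part is at most $Ce^{-N+mT}$. It is at least $ce^{-N+mT}$, with $c>0$ almost surely, because the resonant pair has a nonzero growing component. Hence $T_\delta=(N+\ln\delta)/m+O(1)$, and Eq. (16) holds with $\lambda=m$. At $T_\delta$ the $j=0$ part of $w_{\rm lin}$ is exponentially small in $N$.

*Case (b).* Use the time $\tau=T/N$. Let $\sigma(\tau)=\max_zS/N$, with the maximum over all $z>0$, and define $\tau_*$ by $\sigma(\tau_*)=1$. We first prove two inequalities for $0<\tau\le\tau_*$:

$$
\sigma'(\tau)>\tfrac12\Gamma_{\max},\qquad
1-m\tau>\tfrac12\int_\tau^{\tau_*}\Gamma_{\max}\,d\tau'. \tag{17}
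$$

For the first, note that $\sigma'=\sin\varphi$, with $\varphi$ evaluated at $\alpha=\rho\tau$. If $\varphi\le\pi/2$, then $\sin^2\varphi\ge E$ and $\alpha^2/E\le6.88<8$. Thus $\sin\varphi>\alpha/(2\sqrt2)$. If $\pi/2<\varphi<\varphi_0$, then $\sin\varphi>0.8$. The first inequality follows in both cases.

For the second, put $\alpha_*=\rho\tau_*$ and use $\Gamma_{\max}\le\rho\tau/\sqrt2$. Minimizing over $\tau$ shows that it suffices to have

$$
\rho-\frac{\alpha_*^2}{4\sqrt2}>\sqrt2\,m^2 .
$$

If the onset has $\varphi\le\pi/2$, then $\alpha_*^2/\rho\le4.055$, and this condition holds for $\rho\ge5m^2$. As $\rho\to0$ we have $\alpha_*^2/\rho\to8/\sqrt6$, which gives the constant $3.35$.

If the onset has $\varphi>\pi/2$, then $1/\tau_*=\rho/\alpha_*>1/2$. This is because $\rho/\alpha=0.647$ at $\varphi=\pi/2$, and $d\rho/d\alpha>0.8$ afterwards. The second inequality then follows from $\Gamma_{\max}\le1$ and $m\le1/2$.

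Now consider

$$
f(\tau)=1-\max(m\tau,\sigma)-\tfrac12\int_\tau^{\tau_*}\Lambda\,d\tau' .
$$

Since $m\tau_*<1$, the rate $\Gamma_{\max}$ exceeds $m$ before $\tau_*$. Once it does, Eq. (17) gives $f>0$ for $\tau<\tau_*$. At earlier times $\sigma\le m\tau$ and $f'=-m/2$. Hence $f>0$ on all of $[0,\tau_*)$.

We next fix the parameters in the following order.

1. Choose a small neighborhood $Z$ of the maximizing $z$, and times $\tau_1<\tau_*<\tau_2$. By Eq. (17) we can arrange that, on $Z\times[\tau_1,\tau_2]$, $E$ stays in a compact subset of $(0,2)$ and $\Gamma>\Lambda/2+\vartheta$ for all small $\vartheta$.
2. Move $\tau_1$ and $\tau_2$ closer to $\tau_*$. We can then ensure that all other modes, including the sidebands, have gain below $(1-\nu)N$ up to $\tau_2$, for some $\nu>2(\tau_2-\tau_1)$.
3. Take $\vartheta<1/2$ so small that $f>2\vartheta\tau_2$ on $[0,\tau_1]$, and set $\lambda=\Lambda/2+\vartheta$.

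Let $\tau_L$ be the time at which the largest gain among the wavenumbers allowed by the box equals $N$. Then $\tau_L\to\tau_*$ as $L\to\infty$.

The seed of each mode with $K\neq0$ is a nondegenerate complex Gaussian vector. Its projection on the most amplified direction is smaller than $1/N$ with probability $O(N^{-2})$. Equation (13) and the Borel–Cantelli lemma then give $T_\delta/N\to\tau_L$ almost surely. We take $L$ so large that $\tau_L<\tau_2$ and $\tau_L-\tau_*<\vartheta\tau_2/2$.

For $\tau\le\tau_1$, Eq. (13) gives

$$\|w_{\rm lin}\|\le CN^3e^{N[\max(m\tau,\sigma)-1]}.$$

By step 3 this is below $W$ for large $N$. For later times up to $T_\delta$, the modes outside $Z$ and the sidebands contribute at most $CN^3e^{-\nu N}$, which is below $W$ by step 2. For the modes in $Z$, sum Eq. (15) with $T_1=N\tau_1$ and $T=T_\delta$. By step 1 their contribution is at most $CW$.

This proves Eq. (16). It also shows that $w_{\rm lin}(T_\delta)$ is concentrated in $Z$, which can be taken arbitrarily small. ∎

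*Proof of Theorem 3.—* Write

$$R(z,\alpha)=\Gamma/\sqrt z=\sqrt{(\alpha-z)_+}\;h(z),\qquad h=\sqrt{2-z(\alpha-z)} .$$

For $0\le z\le\alpha\le2$ we have $1\le h\le\sqrt2$. For $z_0<z<\alpha$,

$$
h(z_0)-h(z)=\frac{(z-z_0)(\alpha-z-z_0)}{h(z_0)+h(z)}\le\tfrac12(z-z_0)(\alpha-z).
$$

Therefore, whenever $\alpha>z_0$ and $z>z_0$,

$$
R(z_0,\alpha)-R(z,\alpha)\le\sqrt2\Big[\sqrt{\alpha-z_0}-\sqrt{(\alpha-z)_+}\Big]+\tfrac12(z-z_0)(\alpha-z)_+^{3/2}.
$$

If $\alpha\le z_0$, the left side vanishes. Integrate over $z>z_0$ with weight $(z-z_0)^{-3/2}$. The square bracket integrates to $\pi$, independently of $\alpha$. The last term integrates to $3\pi(\alpha-z_0)^2/16$. Hence, at every time,

$$
\int_{z_0}^\infty\frac{R(z_0,\alpha)-R(z,\alpha)}{(z-z_0)^{3/2}}\,dz\le\sqrt2\,\pi+\frac{3\pi\alpha_m^2}{16}.
$$

Now average over the ramp, and put $\mu=S(z_0,T_f)/T_f$. Because $z_0$ is a maximizer, the average of $R(z,\alpha)$ is at most $\mu/\sqrt z$, with equality at $z_0$. The averaged left side is therefore at least

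$$
\mu\int_{z_0}^\infty\frac{z_0^{-1/2}-z^{-1/2}}{(z-z_0)^{3/2}}\,dz=\frac{2\mu}{z_0}.
$$

This proves Eq. (11).

For sharpness, take smooth approximations to $\alpha(T)=\min[\alpha_m,\,z_1/(1-T/T_f)]$. Let $\alpha_m\to0$ at fixed $\alpha_m/z_1$, so that $h\to\sqrt2$. Without the cap at $\alpha_m$, the mean growth rate would be

$$
\sqrt2\,z_1\int_{\max(z,z_1)}^\infty\frac{\sqrt{z(\alpha-z)}}{\alpha^2}\,d\alpha .
$$

This equals $\pi z_1/\sqrt2$ for every $z\ge z_1$. The reduction caused by the cap increases with $z$ for $z<\alpha_m$, so the maximizer satisfies $z_0\le z_1$. At $z=z_1$ the reduction vanishes, relative to $z_1$, as $\alpha_m/z_1\to\infty$. Thus $\mu/z_0\to\pi/\sqrt2$. ∎
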